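\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Chi-Square Domination via Gaussian Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the sharp form of the variance-sensitive small-ball inequality of Paouris and Valettas. For any norm of a centered Gaussian vector $X$, the distribution function of $\|X\|^2$ is at most $11$ times that of the scaled chi-square variable with the same mean and variance. For Laplace transforms the comparison holds with constant $1$, and equality characterizes the Euclidean case. The proof follows the strategy of E.~Milman's proof of the Gaussian correlation inequality: self-convolution reduces an inequality for even log-concave functions to centered Gaussians, for which it is elementary.
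\end{abstract}

\section{Introduction}

Many inequalities between integrals of even log-concave functions need only be checked on centered Gaussians. Nakamura and Tsuji \cite{NT} proved this for the inverse Brascamp--Lieb inequality, and E.~Milman \cite{Milman} used it to reduce the Gaussian correlation inequality to Fischer's inequality for determinants. In this note the same principle is used to determine how heavy the lower tail of a Gaussian norm can be, given its mean and variance (Theorems \ref{thm:chi} and \ref{thm:rate}). We begin with the underlying functional inequality.

Throughout, $G$ is a standard Gaussian vector in $\R^n$ with law $\gamma$, and we abbreviate $\E U := \E U(G)$ and $\Var U := \Var U(G)$. For an even convex $U : \R^n \to \R$, set
\[
\F(U) := -\log \E e^{-U},
\]
which is finite since $U \geq U(0)$. Finally, let
\[
\psi(s) := \frac{s^2-1}{2} - \log s \quad (0 < s \leq 1), \qquad \psi(s) := 0 \quad (s \geq 1).
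\]
For $s \leq 1$, this is the entropy of $N(0,s^2)$ relative to $N(0,1)$.

\begin{thm}[Gaussian Saturation] \label{thm:sat}
Let $\alpha,\beta,c > 0$ satisfy
\begin{equation} \label{eq:cond}
\psi(\alpha + \beta t) \leq c \, \psi(t) \qquad \forall t \in (0,1].
\end{equation}
Let $\Phi,W,H : \R^n \to \R$ be \textbf{even convex} functions such that
\begin{equation} \label{eq:hyp}
H(\alpha x + \beta y) \leq \Phi(x) + c \, W(y) \qquad \forall x,y \in \R^n .
\end{equation}
Then
\begin{equation} \label{eq:concl}
\F(H) \leq \E \Phi + c \, \F(W).
\end{equation}
\end{thm}

The proof, given in Section \ref{sec:sat}, has the same four steps as in \cite{NT} and \cite[Section 2]{Milman}; the doubling argument in it goes back to Lieb \cite{Lieb}. The reduction to Gaussians may also be viewed as a limiting case of the Gaussian forward-reverse Brascamp--Lieb inequality of Milman, Nakamura and Tsuji \cite{MNT1}, which was applied to Brunn--Minkowski inequalities and to the (B)-theorem in \cite{MNT2,Ammari}. We claim no novelty for this mechanism. Our results come from using it with the following parameters, for which (\ref{eq:cond}) is an equality at a prescribed \emph{interior} point $t = s$.

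\begin{lemma} \label{lem:param}
Given $0 < s < r < 1$, define
\[
c := \frac{\psi(r)}{\psi(s)}, \qquad \beta := c \, \frac{\psi'(s)}{\psi'(r)}, \qquad \alpha := r - \beta s .
\]
Then $\alpha,\beta,c$ are positive and satisfy (\ref{eq:cond}). Moreover, $\beta^2 > c$.
\end{lemma}

\subsection{Evenness assumption}

None of these parameters is admissible without evenness. Indeed, the linear functions $H = \scalar{\theta,\cdot}$, $\Phi = \alpha H$ and $W = \frac{\beta}{c} H$ satisfy (\ref{eq:hyp}), and for $\theta \neq 0$ the conclusion (\ref{eq:concl}) reads $\beta^2 \leq c$.

The application below needs both evenness and convexity as well. On $\R^2$, the function $\max(x_1,0)$ is convex but not even, and $\max(|x_1|-|x_2|,0)$ is even but not convex. Both are positively homogeneous and vanish with probability $\frac12$, so neither satisfies a small-ball estimate.

\subsection{Small-ball estimates}

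Let $N$ be a non-zero seminorm on $\R^n$, which we identify with the random variable $N(G)$. Denote by $M$ its median and by $L$ its Lipschitz constant. Answering a question of Vershynin, Lata{\l}a and Oleszkiewicz \cite{LO} showed that $\P(N \leq sM) \leq \frac12 (2s)^{M^2/(4L^2)}$ for $s \in (0,1)$; see Klartag--Vershynin \cite{KV} for the connection with Dvoretzky's theorem. Paouris and Valettas \cite{PV} discovered that $L^2$ may be replaced by the variance, which is often much smaller:
\begin{equation} \label{eq:PV}
\P(N \leq sM) \leq \tfrac12 \, s^{c_0 M^2/\Var N} \qquad \forall s \in (0,\tfrac12),
\end{equation}
where $c_0 > 0$ is an unspecified universal constant. Their argument rests on a deviation inequality for convex functions. That inequality was sharpened by Valettas \cite{Valettas}, and then by W.-K.~Chen \cite{Chen}, whose result gives
\begin{equation} \label{eq:Chen}
\P(N \leq s\, \E N) \leq \exp\Big( -(1-s)^2 \, \frac{(\E N)^2}{2 \Var N} \Big) \qquad \forall s \in (0,1).
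\end{equation}
See \cite{PTV,HTW,Mourtada} for further work on lower deviations and small-ball probabilities.

The exponent in (\ref{eq:Chen}) is accurate as $s \to 1$, but stays bounded as $s \to 0$, while (\ref{eq:PV}) captures the polynomial decay only up to a constant factor in the exponent. This leaves the problem of finding the optimal estimate. We do not know of a published conjecture as to what it should be. The answer turns out to be the classical approximation of Satterthwaite \cite{Satt}. Set
\[
\nu := \frac{2 (\E N^2)^2}{\Var N^2}, \qquad Y := \frac{\E N^2}{\nu} \, \chi^2_\nu ,
\]
where $\chi^2_\nu$ has the Gamma distribution with shape $\nu/2$ and scale $2$. Thus $Y$ has the same mean and variance as $N^2$.

\begin{thm}[Chi-Square Domination] \label{thm:chi}
For every non-zero seminorm $N$ on $\R^n$:
\begin{enumerate}[(i)]
\item $\P(N^2 \leq t) \leq 11 \, \P(Y \leq t)$ for all $t > 0$.
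\item $\E e^{-\lambda N^2} \leq \E e^{-\lambda Y}$ for all $\lambda > 0$.
\item $\E e^{\lambda N^2} \geq \E e^{\lambda Y}$ for all $\lambda > 0$.
\item Equality holds in (ii) for some $\lambda > 0$ if and only if $N(x) = a |P_E x|$, where $a > 0$ and $P_E$ is the orthogonal projection onto a subspace $E$.
\end{enumerate}
\end{thm}

For the seminorms in (iv) we have $\nu = \dim E$, and $N^2$ has the law of $Y$. So for every integer $\nu$, part (i) is optimal up to the factor $11$, simultaneously for all $t$. When $N^2$ is a quadratic form, (ii) and (iii) amount to Jensen's inequality for its eigenvalues. The point is that they hold for an arbitrary norm.

At the level of exponential rates, any power of $N$ may be used.

\begin{thm} \label{thm:rate}
Let $p \geq 1$ and $\nu_p := p^2 (\E N^p)^2 / (2 \Var N^p)$. Then for all $s \in (0,1)$,
\[
\P\big(N \leq s \, (\E N^p)^{1/p}\big) \leq e^{-\nu_p \psi(s)} = \big( s \, e^{(1-s^2)/2} \big)^{\nu_p} .
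\]
\end{thm}

The case $p = 1$ improves (\ref{eq:Chen}) for every $s$, since $\psi(s) > (1-s)^2$. It also gives
\[
\P(N \leq s\, \E N) \leq (\sqrt{e} \, s)^{(\E N)^2/(2\Var N)} ,
\]
which identifies the correct constant in the exponent of (\ref{eq:PV}), for small $s$, as $\frac12$. The rate $\psi(s)$ cannot be improved for any $s$. Indeed, for the Euclidean norm and $n \to \infty$ we have $\nu_1/n \to 1$, and $\frac1n \log \P(N \leq s\, \E N) \to -\psi(s)$ by Cram\'er's theorem.

The Poincar\'e inequality for even functions, $\Var f \leq \frac12 \E |\nabla f|^2$, yields
\begin{equation} \label{eq:Lip}
\nu_1 \geq \frac{(\E N)^2}{L^2}, \qquad \nu = \nu_2 \geq \frac{\E N^2}{L^2} \geq 1 .
\end{equation}
For the last step, note that $N \geq |\scalar{\xi,\cdot}|$ for some $\xi$ with $|\xi| = L$. Bounds in terms of $L$ therefore follow from ours. They can be much weaker, and are not our subject here: for the $\ell_q^n$ norm with fixed $2 < q < \infty$, the ratio $(\E N)^2/L^2$ is of order $n^{2/q}$, whereas $\nu_1$ is of order $n$ \cite{PVZ}.

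Theorem \ref{thm:chi} (i)--(ii) and Theorem \ref{thm:rate} extend to any non-zero centered Gaussian vector in a separable Banach space. Such a vector is the limit, in every $L^p$, of finite sums $\sum_{i \leq n} G_i x_i$, and the inequalities pass to the limit.

\smallskip

Theorem \ref{thm:sat} enters through the following monotonicity property.

\begin{proposition} \label{prop:mono}
Let $p \geq 1$, $f := N^p/p$ and $\lambda(s) := (1-s^2)/s^p$. Then
\[
\Theta(s) := \frac{\F(\lambda(s) f) - (1-s^2) \, \E f}{\psi(s)}
\]
is non-increasing on $(0,1)$, and $\Theta(s) \to 2p \, \E f - 2 \Var f$ as $s \to 1$.
\end{proposition}

\begin{proof}
Fix $0 < s < r < 1$ and let $\alpha,\beta,c$ be as in Lemma \ref{lem:param}. Since $\frac{\alpha}{r} + \frac{\beta s}{r} = 1$, the triangle inequality and the convexity of $t \mapsto t^p$ give
\[
f(\alpha x + \beta y) \leq \frac{r^p}{p} \Big( \frac{\alpha}{r} N(x) + \frac{\beta s}{r} \frac{N(y)}{s} \Big)^p \leq r^{p-1} \big( \alpha f(x) + \beta s^{1-p} f(y) \big).
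\]
Multiply by $\lambda(r)$, and use $\lambda(t) t^{p-1} = -\psi'(t) = (1-t^2)/t$ together with the definitions of $\alpha$ and $\beta$. The result is
\[
\lambda(r) f(\alpha x + \beta y) \leq \big( (1-r^2) - c(1-s^2) \big) f(x) + c \, \lambda(s) f(y),
\]
where the coefficient of $f(x)$ equals $-\alpha \psi'(r) > 0$. By Theorem \ref{thm:sat},
\[
\F(\lambda(r) f) - (1-r^2) \E f \leq c \, \big( \F(\lambda(s) f) - (1-s^2) \E f \big).
\]
As $c = \psi(r)/\psi(s)$, this says that $\Theta(r) \leq \Theta(s)$.

For the limit, use $\F(\lambda f) = \lambda \E f - \frac{\lambda^2}{2} \Var f + O(\lambda^3)$. For $s = 1-\eps$ we have $\lambda(s) \sim 2\eps$, $\lambda(s) - (1-s^2) \sim 2p \eps^2$ and $\psi(s) \sim \eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate} and Theorem \ref{thm:chi} (ii)]
All of the statements are invariant under scaling of $N$, so we may assume that $p \, \E f = 2 \Var f$. Both quantities then equal $\nu_p$, and Proposition \ref{prop:mono} gives $\Theta \geq \nu_p$ on $(0,1)$. Since $\lambda(s) s^p = 1-s^2$, Markov's inequality yields
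\[
\P(f \leq s^p \E f) \leq e^{\lambda(s) s^p \E f - \F(\lambda(s) f)} = e^{-\Theta(s) \psi(s)} \leq e^{-\nu_p \psi(s)},
\]
which is Theorem \ref{thm:rate}.

Now let $p = 2$. Write $Q := N^2/2$ and $k := \nu/2$, so that our normalization reads
\begin{equation} \label{eq:norm}
\E Q = \Var Q = k .
\end{equation}
Then $Z := Y/2$ is a standard Gamma variable of shape $k$, and $\E e^{-\lambda Z} = (1+\lambda)^{-k}$. With $s = (1+\lambda)^{-1/2}$ we have
\[
D(\lambda) := \F(\lambda Q) - k \log(1+\lambda) = (\Theta(s) - \nu) \, \psi(s).
\]
Both factors on the right are non-negative and non-increasing in $s$. Hence
\begin{equation} \label{eq:D}
D \text{ is non-negative and non-decreasing on } (0,\infty).
\end{equation}
The non-negativity is assertion (ii).
\end{proof}

The monotonicity in (\ref{eq:D}) is what gives part (i), in Section \ref{sec:cdf}. Parts (iii) and (iv) are proved in Section \ref{sec:compare}.

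\section{Proof of Theorem \ref{thm:sat} and Lemma \ref{lem:param}} \label{sec:sat}

Fix $n$ and $\alpha,\beta,c$ satisfying (\ref{eq:cond}). For even convex $\Phi,W : \R^n \to \R$, the largest function $H$ satisfying (\ref{eq:hyp}) is the even convex function
\[
T(\Phi,W)(z) := \inf \{ \Phi(x) + cW(y) \; ; \; \alpha x + \beta y = z \}.
\]
Given $\Lambda > 0$, let $\C_\Lambda$ be the class of even convex $U : \R^n \to \R$ for which $\frac{\Lambda}{2}|x|^2 - U(x)$ is convex. Each $U \in \C_\Lambda$ satisfies
\begin{equation} \label{eq:growth}
0 \leq U(x) - U(0) \leq \tfrac{\Lambda}{2} |x|^2 .
\end{equation}
For $\Phi,W \in \C_\Lambda$ define
\[
\delta(\Phi,W) := \E \Phi + c \, \F(W) - \F(T(\Phi,W)), \qquad I_\Lambda := \inf_{\Phi,W \in \C_\Lambda} \delta(\Phi,W).
\]
Adding constants to $\Phi$ and $W$ does not change $\delta$. We call $U$ normalized if $U(0) = 0$. Lastly, write
\[
U_u(v) := U\Big(\frac{u+v}{\sqrt2}\Big) + U\Big(\frac{u-v}{\sqrt2}\Big), \qquad
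\tilde\Phi(u) := \E \Phi_u, \qquad \hat W(u) := \F(W_u).
\]
We shall establish the following.
\begin{enumerate}
\item The infimum $I_\Lambda$ is attained.
\item If $\Phi,W \in \C_\Lambda$, then $\tilde\Phi,\hat W \in \C_\Lambda$ and $2\delta(\Phi,W) \geq I_\Lambda + \delta(\tilde\Phi,\hat W)$.
\item $I_\Lambda$ is attained by a pair of quadratic forms, and consequently $I_\Lambda \geq 0$.
\item The general case follows by letting $\Lambda \to \infty$.
\end{enumerate}

\medskip\noindent\textbf{Step 1.}
By (\ref{eq:growth}) and convexity, the normalized members of $\C_\Lambda$ are equi-Lipschitz on bounded sets. They therefore form a compact set for locally uniform convergence. Suppose that normalized pairs $(\Phi_j,W_j)$ converge to $(\Phi,W)$. Then $\E \Phi_j \to \E \Phi$ and $\F(W_j) \to \F(W)$ by dominated convergence. Since $T$ is an infimum, $\limsup_j T(\Phi_j,W_j) \leq T(\Phi,W)$ pointwise, and Fatou's lemma gives $\limsup_j \F(T(\Phi_j,W_j)) \leq \F(T(\Phi,W))$. Thus $\delta$ is lower semi-continuous, and attains its infimum.

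\medskip\noindent\textbf{Step 2.}
Let $U \in \C_\Lambda$. Both $U_u(v)$ and $\frac{\Lambda}{2}(|u|^2 + |v|^2) - U_u(v)$ are jointly convex in $(u,v)$, and $U_u(v)$ is even in each variable \emph{separately}. Hence $U_u \in \C_\Lambda$ for every $u$, and $\tilde\Phi \in \C_\Lambda$. The function $\hat W$ is even, and it is convex by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Prekopa}. Moreover,
\[
\tfrac{\Lambda}{2}|u|^2 - \hat W(u) = \log \int e^{\frac{\Lambda}{2}|u|^2 - W_u(v)} d\gamma(v)
\]
is convex by H\"older's inequality. So $\hat W \in \C_\Lambda$.

Let $H := T(\Phi,W)$. Fix $x,y \in \R^n$ and put $z := \alpha x + \beta y$. Adding the inequalities (\ref{eq:hyp}) at the two points $\big(\frac{x \pm x'}{\sqrt2}, \frac{y \pm y'}{\sqrt2}\big)$, we get
\[
H_z(\alpha x' + \beta y') \leq \Phi_x(x') + c \, W_y(y') \qquad \forall x',y' \in \R^n .
\]
That is, $H_z \leq T(\Phi_x,W_y)$. Since $\Phi_x,W_y \in \C_\Lambda$, the definition of $I_\Lambda$ gives
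\[
\hat H(z) = \F(H_z) \leq \tilde\Phi(x) + c \, \hat W(y) - I_\Lambda .
\]
As $x,y$ were arbitrary, $\hat H \leq T(\tilde\Phi,\hat W) - I_\Lambda$. By the rotation invariance of $\gamma \otimes \gamma$, we have $\E \tilde\Phi = 2 \E \Phi$, $\F(\hat W) = 2\F(W)$ and $\F(\hat H) = 2\F(H)$. Therefore
\[
2 \F(H) \leq \F(T(\tilde\Phi,\hat W)) - I_\Lambda = 2 \E \Phi + 2c \, \F(W) - \delta(\tilde\Phi,\hat W) - I_\Lambda ,
\]
as required.

\medskip\noindent\textbf{Step 3.}
Let $(\Phi,W)$ be a minimizer. By Step 2, so is $(\tilde\Phi,\hat W)$, and hence so are all of the iterates $(\Phi^{(j)},W^{(j)})$ of this operation, which we normalize. By Step 1, a subsequence converges to a minimizer $(\Phi^{(\infty)},W^{(\infty)})$.

The probability measure proportional to $e^{-\hat W} d\gamma$ is the law of $(X_1+X_2)/\sqrt2$, where $X_1,X_2$ are independent with law proportional to $e^{-W} d\gamma$. The latter law is even and has a finite, non-degenerate covariance. By the Central Limit Theorem, the probability measures proportional to $e^{-W^{(j)}} d\gamma$ converge weakly to a centered Gaussian. Along our subsequence they also converge to the measure proportional to $e^{-W^{(\infty)}} d\gamma$, by dominated convergence. So $W^{(\infty)}$ is a quadratic form.

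Next, $\tilde\Phi(u) = 2 \E \Phi\big(\frac{u+G}{\sqrt2}\big)$. By Mehler's formula, passing from $\Phi$ to $\tilde\Phi$ multiplies the Hermite component of degree $d$ by $2^{1-d/2}$. The components of odd degree vanish. Modulo constants, $\Phi^{(j)}$ thus converges in $L^2(\gamma)$ to the component of $\Phi$ of degree $2$. So $\Phi^{(\infty)}$ is a quadratic form as well.

It remains to check that $\delta(\Phi,W) \geq 0$ when $W(y) = \frac12 \scalar{By,y}$ with $B \geq 0$. Let $H := T(\Phi,W)$. Using the functional calculus, define the commuting matrices
\[
S := (\Id + B)^{-1/2}, \qquad R := \min(\Id, \alpha \Id + \beta S),
\]
whose eigenvalues lie in $(0,1]$. A direct computation shows that
\[
\F(W) = \tfrac12 \log\det(\Id + B) = \E W(SG) + \tr \psi(S).
\]
The change of variables $z = Rx$ and Jensen's inequality give
\[
\F(H) = -\log \Big( \det R \cdot \E \, e^{-H(RG) - \frac12 |RG|^2 + \frac12 |G|^2} \Big) \leq \E H(RG) + \tr \psi(R).
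\]
By (\ref{eq:cond}), $\tr \psi(R) = \tr \psi(\alpha \Id + \beta S) \leq c \tr \psi(S)$. Since $R^2 \leq (\alpha \Id + \beta S)^2$, the vector $\alpha G + \beta SG$ has the law of $RG$ plus an independent centered Gaussian vector. The convexity of $H$ and (\ref{eq:hyp}) then yield
\[
\E H(RG) \leq \E H(\alpha G + \beta SG) \leq \E \Phi + c \, \E W(SG).
\]
Altogether, $\F(H) \leq \E \Phi + c \, \F(W)$. Hence $I_\Lambda \geq 0$.

\medskip\noindent\textbf{Step 4.}
For an even convex $U : \R^n \to \R$, the Moreau envelope
\[
U^\Lambda(x) := \inf_{x'} \big\{ U(x') + \tfrac{\Lambda}{2}|x-x'|^2 \big\}
\]
belongs to $\C_\Lambda$, is at least $U(0)$, and increases to $U$ as $\Lambda \to \infty$. Let $\Phi,W,H$ be as in the theorem, and set $\Lambda' := \Lambda/(\alpha^2 + \beta^2/c)$. By Cauchy--Schwarz, $\Lambda' |\alpha u + \beta v|^2 \leq \Lambda(|u|^2 + c|v|^2)$. It follows that (\ref{eq:hyp}) holds for $\Phi^\Lambda, W^\Lambda, H^{\Lambda'}$. By Step 3,
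\[
\F(H^{\Lambda'}) \leq \E \Phi^\Lambda + c \, \F(W^\Lambda) \leq \E \Phi + c \, \F(W).
\]
Letting $\Lambda \to \infty$ and using dominated convergence, we obtain Theorem \ref{thm:sat}. \qed

\begin{proof}[Proof of Lemma \ref{lem:param}]
The function $\psi$ is a decreasing bijection from $(0,1)$ onto $(0,\infty)$, and $0 < c < 1$. We first show that the positive function $\zeta := -\psi/\psi'$ is strictly concave on $(0,1)$. Substituting $t = e^{-u}$ with $u > 0$, we find
\[
\zeta(t) = \frac{g(u) - t}{2}, \qquad g(u) := \frac{u}{\sinh u}, \qquad \zeta''(t) = \frac{g''(u) + g'(u)}{2t^2} .
\]
Furthermore,
\[
\sinh^3(u) \, (g''(u) + g'(u)) = \Big(\frac{u}{2} + \frac34\Big) e^{-2u} - \frac14 e^{2u} + \frac{3u}{2} - \frac12 .
\]
The right-hand side and its first derivative vanish at $u = 0$. Its second derivative is $(1+2u)e^{-2u} - e^{2u}$, which is negative for $u > 0$. Hence $\zeta'' < 0$.

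Now let $\sigma(t) := \psi^{-1}(c \, \psi(t)) \in (t,1)$ for $t \in (0,1)$. Then
\[
\sigma'(t) = \frac{c \, \psi'(t)}{\psi'(\sigma(t))} = \frac{\zeta(\sigma(t))}{\zeta(t)}, \qquad
\sigma''(t) = \frac{\zeta(\sigma(t))}{\zeta(t)^2} \big( \zeta'(\sigma(t)) - \zeta'(t) \big) < 0 .
\]
Since $\sigma(s) = r$ and $\sigma'(s) = \beta > 0$, the line $\alpha + \beta t$ is tangent at $s$ to the strictly concave function $\sigma$. Thus $\alpha > \sigma(0^+) = 0$ and $\alpha + \beta t \geq \sigma(t)$ on $(0,1)$. As $\psi$ is continuous and non-increasing, (\ref{eq:cond}) follows. Finally, $\psi(t) \sim (1-t)^2$ as $t \to 1$, so $\beta > \sigma'(1^-) = \sqrt{c}$.
\end{proof}

\section{Proof of Theorem \ref{thm:chi} (i)} \label{sec:cdf}

Markov's inequality loses a factor which may be as large as $\sqrt{\nu}$. We recover this factor from the monotonicity of $D$.

Keep the normalization (\ref{eq:norm}), and note that $k \geq \frac12$ by (\ref{eq:Lip}). We must show that $\P(Q \leq t) \leq 11 \, \P(Z \leq t)$. For $0 < t \leq k$, put
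\[
\lambda := \frac{k}{t} - 1, \qquad \xi := \frac{k-t}{\sqrt{k}} = \frac{\lambda\sqrt{k}}{1+\lambda}, \qquad m(t) := \frac{e^{\lambda t}}{(1+\lambda)^{k}} = e^{k-t} \Big(\frac{t}{k}\Big)^k .
\]

We first bound the Gamma distribution function from below. Substituting $u = te^{-y}$ in $\int_0^t u^{k-1} e^{-u} du$, and using $t(1-e^{-y}) \geq ty - ky^2/2$, we get
\[
\P(Z \leq t) = \frac{t^k e^{-t}}{\Gamma(k)} \int_0^\infty e^{-ky + t(1-e^{-y})} dy \geq \frac{t^k e^{-t}}{\sqrt{k} \, \Gamma(k)} \int_0^\infty e^{-\xi y - y^2/2} dy .
\]
The last integral is Mills' ratio, which is at least $2/(\xi + \sqrt{\xi^2+4}) \geq 1/(1+\xi)$. By Stirling's formula, $\sqrt{k} \, \Gamma(k) \leq \sqrt{2\pi} \, e^{1/(12k)} (k/e)^k \leq 3 (k/e)^k$. Hence
\begin{equation} \label{eq:gamma-lower}
\P(Z \leq t) \geq \frac{m(t)}{3(1+\xi)} .
\end{equation}
In particular $\P(Z \leq k) \geq \frac13$, which settles the range $t \geq k$.

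Assume now that $t < k$. Since $Q$ is convex, $u \mapsto \P(Q \leq u)$ is log-concave by Pr\'ekopa's theorem. It is positive, and hence continuous, on $(0,\infty)$. By Fubini's theorem,
\[
\varphi(u) := \frac{\lambda e^{-\lambda u} \, \P(Q \leq u)}{\E e^{-\lambda Q}}, \qquad u > 0,
\]
is a log-concave probability density. Let $V$ be a random variable with this density. Since $D \geq 0$,
\begin{equation} \label{eq:cdf}
\P(Q \leq t) = e^{-D(\lambda)} \, m(t) \, \frac{\varphi(t)}{\lambda} \leq m(t) \, \frac{\varphi(t)}{\lambda} .
\end{equation}
Markov's inequality gives $\varphi(t)/\lambda \leq 1$. We claim that also $\varphi(t)/\lambda \leq 2.55/\xi$.

In proving this we may assume that $\xi > 1$, so that $h := \lambda/\xi = (1+\lambda)/\sqrt{k}$ is smaller than $\lambda$. By (\ref{eq:D}) we have $D(\lambda - h) \leq D(\lambda)$, and therefore
\[
\E e^{hV} = \frac{\lambda}{\lambda - h} \cdot \frac{\E e^{-(\lambda-h)Q}}{\E e^{-\lambda Q}} \geq \Big( 1 - \frac{h}{1+\lambda} \Big)^{-k} \geq \exp\Big( \frac{kh}{1+\lambda} + \frac{kh^2}{2(1+\lambda)^2} \Big).
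\]
In other words, $\E e^{h(V-t)} \geq e^{1/2}$.

On the other hand, $u \mapsto \log \P(V > u)$ is concave and non-positive, and its derivative at $t$ is at most $-\varphi(t)$. So $\P(V > t+y) \leq e^{-\varphi(t) y}$ for all $y \geq 0$. If $\varphi(t) > h$, this gives
\[
e^{1/2} \leq \E e^{h(V-t)} \leq \frac{1}{1 - h/\varphi(t)} .
\]
Whether or not $\varphi(t) > h$, we conclude that $\varphi(t) \leq h/(1 - e^{-1/2}) \leq 2.55 \, h$. This proves the claim.

Since $\min(1, 2.55/\xi) \leq 3.55/(1+\xi)$, combining (\ref{eq:cdf}) with (\ref{eq:gamma-lower}) yields
\[
\P(Q \leq t) \leq \frac{3.55 \, m(t)}{1+\xi} \leq 11 \, \P(Z \leq t). \tag*{\qed}
\]

\section{Complements and comparison with Ehrhard's inequality} \label{sec:compare}

\subsection{The upper tail and the equality case}

For part (iii) of Theorem \ref{thm:chi} it suffices to exhibit one good change of variables, as in Talagrand's proof of the Gaussian transport inequality \cite{Talagrand}. We keep the normalization (\ref{eq:norm}).

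\begin{proposition} \label{prop:upper}
For all $\lambda \in (0,1)$ we have $\E e^{\lambda Q} \geq (1-\lambda)^{-k}$. The inequality is strict unless $Q$ is a quadratic form.
\end{proposition}

\begin{proof}
Let $\rho := (1-\lambda)^{-1/2}$ and $h := \rho - 1 > 0$. The function
\[
\frac{t - \log(1+t)}{t} = \int_0^1 \frac{\theta t}{1+\theta t} \, d\theta
\]
is concave on $(0,\infty)$, with derivative in $(0,\frac12)$. Taking its tangent at $h$, we obtain $a \geq 0$ and $b \in (0,\frac12)$ such that
\begin{equation} \label{eq:tangent}
t - \log(1+t) \leq at + bt^2 \quad \forall t \geq 0, \qquad \text{with equality at } t = h .
\end{equation}

Let $Q = k + \sum_{d \geq 2} Q_d$ be the Hermite expansion of the even function $Q$, so that $\sum_{d \geq 2} \E Q_d^2 = k$. Let $P_u$ denote the Ornstein--Uhlenbeck semi-group. For $\eps > 0$ define
\[
U := 2h \int_\eps^\infty (P_u Q - k) \, du = 2h \sum_{d \geq 2} \frac{e^{-d\eps}}{d} \, Q_d .
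\]
This function is smooth and convex, with derivatives of polynomial growth. Write $A := \nabla^2 U \geq 0$. The map $\tau(x) := x + \nabla U(x)$ is a diffeomorphism of $\R^n$. Change variables by $\tau$, apply Jensen's inequality, and use $\E \scalar{G, \nabla U} = \E \tr A$. This gives
\begin{equation} \label{eq:cov}
\log \E e^{\lambda Q} \geq \lambda \, \E Q(\tau(G)) - \tfrac12 \E |\nabla U|^2 - \E \tr \big( A - \log(\Id + A) \big).
\end{equation}

We now estimate the right-hand side as $\eps \to 0$. Almost every $x$ satisfies, for all $y$,
\[
\rho \scalar{\nabla Q(x), y} \leq \rho N(x) N(y) \leq Q(y) + \rho^2 Q(x).
\]
Also, $\E \scalar{\nabla Q, G} = 2k$ by homogeneity, and $\E \scalar{\nabla Q, \nabla U} = 2h \sum_d e^{-d\eps} \E Q_d^2 \to 2hk$. Hence
\[
\liminf_{\eps \to 0} \E Q(\tau(G)) \geq \rho (2k + 2hk) - \rho^2 k = \rho^2 k .
\]
Next, $\E \tr A$ depends only on the component of $U$ of degree $2$, so it equals $h e^{-2\eps} \E \scalar{\nabla Q, G} \leq 2hk$. Finally,
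\[
\tfrac12 \E |\nabla U|^2 + b \, \E \tr A^2 \leq 4h^2 \sum_{d \geq 2} \Big( b + \frac{1/2 - b}{d} \Big) \E Q_d^2 \leq 2k h^2 \big( \tfrac12 + b \big).
\]
The last inequality does not involve $\eps$, and it is strict unless $Q_d = 0$ for all $d > 2$. Inserting these estimates and (\ref{eq:tangent}) into (\ref{eq:cov}), and using $\lambda \rho^2 = \rho^2 - 1 = h^2 + 2h$, we obtain
\[
\log \E e^{\lambda Q} \geq k \big( \lambda \rho^2 - h^2 - 2(h - \log \rho) \big) = 2k \log \rho = -k \log(1-\lambda).
\]
The inequality is strict unless $Q = k + Q_2$, in which case $Q$ is a quadratic form because $Q(0) = 0$.
\end{proof}

Letting $\lambda \to 1$ shows that $\E e^{\lambda Q} = \infty$ for $\lambda \geq 1$. This completes the proof of (iii).

For (iv), the ``if'' direction is clear. Conversely, suppose that $D(\lambda_0) = 0$ for some $\lambda_0 > 0$. By (\ref{eq:D}), $D$ vanishes on $(0,\lambda_0]$, so by analyticity $Q$ and $Z$ have the same Laplace transform, and hence the same law. Equality therefore holds in Proposition \ref{prop:upper}, and $Q(x) = \frac12 \scalar{Bx,x}$ for some $B \geq 0$. Then $\det(\Id + \lambda B) = (1+\lambda)^{2k}$ for all $\lambda > 0$. All non-zero eigenvalues of $B$ thus equal $1$, and $N(x) = |P_E x|$ with $E$ the range of $B$. The proof of Theorem \ref{thm:chi} is complete.

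\subsection{Moments and studentized statistics}

\begin{cor}
We have $\E N^q \leq \E Y^{q/2}$ for $q \in (-\nu,0) \cup (2,4)$, and $\E N^q \geq \E Y^{q/2}$ for $q \in (0,2) \cup (4,6)$. Moreover, let $G_0$ be a standard normal variable independent of $G$, and let $T_\nu$ have Student's distribution with $\nu$ degrees of freedom. Then
\[
\P\Big( |G_0| \geq u \, N / \sqrt{\E N^2} \Big) \leq \P(|T_\nu| \geq u) \qquad \forall u > 0 .
\]
\end{cor}

\begin{proof}
For $x > 0$ and $\theta \in (-\infty,3) \setminus \{0,1,2\}$,
\[
x^\theta = \frac{1}{\Gamma(-\theta)} \int_0^\infty \Big( e^{-\lambda x} - \sum_{0 \leq j < \theta} \frac{(-\lambda x)^j}{j!} \Big) \lambda^{-\theta-1} d\lambda ,\]
and the integrand has constant sign. The polynomial terms have the same expectation for $x = N^2$ and for $x = Y$. The moment inequalities thus follow from Theorem \ref{thm:chi} (ii) with $\theta = q/2$, according to the sign of $\Gamma(-\theta)$. The last assertion follows from (ii) and the identity $\P(|G_0| \geq x) = \frac{2}{\pi} \int_0^{\pi/2} e^{-x^2/(2\sin^2 \vartheta)} d\vartheta$.
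\end{proof}

Thus the Student approximation with $\nu$ degrees of freedom is conservative whenever the mean of a normal sample is studentized by a translation-invariant seminorm, such as the range or the mean absolute deviation.

\subsection{The approach via Ehrhard's inequality}

The proof of (\ref{eq:PV}) in \cite{PV} has two stages. First, Ehrhard's inequality \cite{Ehrhard} compares $N$ with a normal variable, which gives an estimate at $s = \frac12$. Then the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} extrapolates the logarithm of that estimate linearly in $\log s$. Each stage loses a constant factor in the exponent for the Euclidean norm, since $\psi(s)$ exceeds $(1-s)^2$ and is strictly convex as a function of $\log s$. In our argument, every inequality used to prove Proposition \ref{prop:mono} with $p = 2$ is sharp for that norm.

Chen \cite{Chen} showed that $\lambda \mapsto \F(\lambda f)/\lambda$ is convex for any convex $f$ with suitable integrability. In particular, $(\F(\lambda f) - \lambda \E f)/\lambda^2$ is non-decreasing. For even $f$, this monotonicity is Theorem \ref{thm:sat} with $(\alpha,\beta,c) = (1-\beta,\beta,\beta^2)$, which corresponds to the tangent to $\sigma$ at the endpoint $t = 1$. Symmetry is what makes the interior tangents available. On the other hand, the results of \cite{Valettas,Chen} apply to convex functions that are neither even nor homogeneous, and we do not improve on them in that generality.

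We do not know the best constant in Theorem \ref{thm:chi} (i). It is larger than $1$, because $N^2$ and $Y$ have the same mean but in general different laws.

\end{document}
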